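\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\V}{\mathbf V}
\newcommand{\cC}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{{:}#1{:}}

\title[Cancellation by duality and translation]
{Cancellation for chiral differential operators\\ by duality and translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

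\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Arakawa, Dai
and Song that Duflo--Serganova reduction cancels a summand shared by
the bosonic and fermionic matter of a relative BRST reduction. Their
proof depends on a vanishing theorem obtained from a localization
theory for vertex algebra modules. We prove the vanishing directly,
using the two-point function of the free fields and the substitution
$\gamma\mapsto\gamma+x$. The argument needs only one point $x$ with
finite stabilizer, in place of an open set of free closed orbits.
\end{abstract}
\maketitle

\section{Introduction and main results}
To an odd self-commuting element $y$ of a Lie superalgebra, Duflo and
Serganova \cite{DS} attached the functor
$M\mapsto\ker y/\operatorname{im}y$. Gorelik and Serganova \cite{GS}
carried it over to vertex superalgebras, where $y$ becomes the zero
mode of an odd current.

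Arakawa, Dai and Song \cite{ADS2} computed this functor on the vertex
superalgebras $\V_G(W_0,W_1)$ of \cite{ADS1}. These are relative BRST
reductions, by a reductive group $G$, of the $\beta\gamma$ system on a
module $W_0$ tensored with the $bc$ system on a module $W_1$. Under
suitable geometric hypotheses they are algebras of chiral differential
operators on a smooth open part of $W_0/\!/G$. The main theorem of
\cite{ADS2} says that a summand occurring in both $W_0$ and $W_1$ can
be cancelled. Our purpose is to prove it by elementary means.

Throughout, $G$ is a connected complex reductive group with Lie algebra
$\g$ and Killing form $\kappa_\g$, and $W_0,W_1,W_2$ are
finite-dimensional rational $G$-modules. We always assume the level
condition
\begin{equation}\label{eq:level}
\tr_{W_0}(\xi\eta)-\tr_{W_1}(\xi\eta)=\kappa_\g(\xi,\eta)
\qquad(\xi,\eta\in\g).
\end{equation}
It also holds for $W_0'=W_0\oplus W_2$ and $W_1'=W_1\oplus W_2$.
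An \emph{automorphism of the data} is an automorphism $\theta$ of $G$
together with linear automorphisms $\theta_i$ of $W_i$, for $i=0,1,2$,
such that $\theta_i(gw)=\theta(g)\theta_i(w)$.

\begin{theorem}[Cancellation]\label{thm:cancel}
Assume that some point of $W_0$ has finite stabilizer in $G$.
Let $\{t_i\},\{t^i\}$ be dual bases of $W_2,W_2^*$. Then
$j=\sum_i\no{\beta^{t_i}c^{t^i}}$ defines an odd element of
$\V_G(W_0',W_1')$, its zero mode $\delta=j_{(0)}$ has square zero, and
\[
H^0_\delta\bigl(\V_G(W_0',W_1')\bigr)\cong\V_G(W_0,W_1),
\qquad
H^p_\delta\bigl(\V_G(W_0',W_1')\bigr)=0\quad(p\ne0).
\]
Here $p$ is the number of $c$ fields minus the number of $b$ fields
belonging to $W_2$. The isomorphism is one of vertex superalgebras,
matches the canonical conformal vectors, and commutes with all
automorphisms of the data.
\end{theorem}

This contains \cite[Theorem 1.1]{ADS2}, where $W_0$ is assumed to have
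a nonempty open subset consisting of free closed orbits, and where
$\tr_{W_0}\xi=\tr_{W_1}\xi$ is imposed as well. The substance of the
theorem is the following statement about the relative BRST complex
$\cC(W_0,W_1)$, whose definition is in Section~\ref{sec:brst}.

\begin{theorem}[Vanishing]\label{thm:vanish}
If some point of $W_0$ has finite stabilizer in $G$, then
$H^q(\cC(W_0,W_1),D)=0$ for all $q\ne0$.
\end{theorem}

In \cite{ADS2} the vanishing is quoted from \cite{ADS1}. There it is
proved, under the stronger hypotheses just mentioned, by localizing
vertex algebra modules, passing to the BRST sheaf on the free locus,
and applying a Faithfulness Theorem that involves two conformal
structures exchanged by Fourier transform. We use none of this.

Our proof has two steps. First, if $a$ is a nontrivial cocycle, then
$u_{(n)}a=\vac$ for some cocycle $u$, because the two-point function is
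nondegenerate. Second, after $\gamma$ is translated by a point with
finite stabilizer, the leading term of $D$ is linear and has cohomology
only in degree zero. A cocycle of nonzero degree can then be moved into
arbitrarily high conformal weight, from where $u_{(n)}$ cannot bring it
back to the vacuum.

Each step has precedents. Duality and filtration arguments for
semi-infinite cohomology go back to Frenkel, Garland and Zuckerman
\cite{FGZ}, and the first step is a form of the relation between
invariant bilinear forms and simplicity studied by Li \cite{Li}. The
translation is the Higgs mechanism, and the cancellation under the
linear term is the quartet mechanism of Kugo and Ojima \cite{KO}. Chen
and Deb \cite[Section 3.5]{CD} expand a BRST charge around a solution
of the moment map equations in order to predict free field
realizations. For tori, vanishing results were obtained by Beem and
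Ferrari \cite{BF} by another method. What we contribute is the
combination of the two steps into a proof of Theorem~\ref{thm:vanish}.
The passage from there to Theorem~\ref{thm:cancel} uses the double
complex of \cite{ADS2}, with truncations in place of spectral
sequences.

The next consequence is the form in which cancellation is applied to
orthosymplectic affine vertex superalgebras in \cite[Section 4]{ADS2}.
We write $\sch V=\operatorname{str}_Vq^{L_0-c/24}$.

\begin{corollary}\label{cor:orbifold}
In the situation of Theorem~\ref{thm:cancel}, let $\Gamma$ be a finite
group of automorphisms of the data. Then
\[
H^\bullet_\delta\bigl(\V_G(W_0',W_1')^\Gamma\bigr)
\cong\V_G(W_0,W_1)^\Gamma,
\qquad
\sch\V_G(W_0',W_1')^\Gamma=\sch\V_G(W_0,W_1)^\Gamma .
\]
\end{corollary}

Section~\ref{sec:brst} fixes notation. Theorem~\ref{thm:vanish} is
proved in Section~\ref{sec:vanish}, and Theorem~\ref{thm:cancel} and
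its corollary in Section~\ref{sec:cancel}.

\section{Relative BRST reduction}\label{sec:brst}
Our conventions agree with \cite[Section 2]{ADS2}. Let $F$ be the free
field algebra with even generators $\beta^v,\gamma^\lambda$
($v\in W_0$, $\lambda\in W_0^*$), odd generators $b^e,c^\mu$
($e\in W_1$, $\mu\in W_1^*$), and odd ghosts $B^\xi,C^\alpha$
($\xi\in\g$, $\alpha\in\g^*$), subject to
\[
\beta^v(z)\gamma^\lambda(w)\sim\frac{\lambda(v)}{z-w},\qquad
b^e(z)c^\mu(w)\sim\frac{\mu(e)}{z-w},\qquad
B^\xi(z)C^\alpha(w)\sim\frac{\alpha(\xi)}{z-w}.
\]
The \emph{ghost degree} is $1$ on $C$, $-1$ on $B$, and $0$ on the
matter fields $\beta,\gamma,b,c$. Choose dual bases $\{v_i\},\{v^i\}$
for $W_0$, $\{e_s\},\{e^s\}$ for $W_1$, and $\{\xi_m\},\{\xi^m\}$ for
$\g$. The canonical conformal vector is
\[
L=\tfrac12\sum_i\bigl(\no{\beta^{v_i}\partial\gamma^{v^i}}
-\no{\partial\beta^{v_i}\gamma^{v^i}}\bigr)
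+\tfrac12\sum_s\bigl(\no{\partial b^{e_s}c^{e^s}}
-\no{b^{e_s}\partial c^{e^s}}\bigr)
-\sum_m\no{B^{\xi_m}\partial C^{\xi^m}}.
\]
It gives \emph{weight} $\frac12$ to the matter fields, $1$ to $B$, and
$0$ to $C$. All weights are nonnegative and all weight spaces are
finite-dimensional. Let $\eps\colon F\to\CC$ be the coefficient of the
vacuum $\vac$, that is, the component of weight and ghost degree zero.

Put $D=Q_{(0)}$, where
\[
Q=\sum_m\no{J^{\xi_m}C^{\xi^m}}
-\tfrac12\sum_{m,n}\no{C^{\xi^m}C^{\xi^n}B^{[\xi_m,\xi_n]}},
\qquad
J^\xi=-\sum_i\no{\beta^{\xi v_i}\gamma^{v^i}}
+\sum_s\no{b^{\xi e_s}c^{e^s}}.
\]
This is an odd derivation that preserves weight and raises ghost degree
by one. Let $F^\circ\subset F$ be generated by the matter fields, $B$
and $\partial C$. As usual in the BRST construction \cite{FGZ},
condition \eqref{eq:level} gives $D^2=0$, we have $DL=0$, and $D$
preserves the vertex subalgebra $(F^\circ)^\g=(F^\circ)^G$. By
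definition,
\[
\cC=\cC(W_0,W_1)=(F^\circ)^G,\qquad \V_G(W_0,W_1)=H^0(\cC,D).
\]
The weight-zero part of $\cC$ is $\CC\vac$.

Let $E$ be any of our free field algebras, let $P_0$ be the span of its
generators, and let $P=\CC[\partial]\otimes P_0$ be the span of their
derivatives. We identify $E$ with the supersymmetric algebra $S(P)$ by
$p_1\cdots p_r\mapsto(p_1)_{(-1)}\cdots(p_r)_{(-1)}\vac$.

\begin{lemma}\label{lem:linear}
If an odd derivation $d$ of $E$ preserves $P_0$ and $d^2=0$ on $P_0$,
then $d^2=0$ and
$H(E,d)\cong S\bigl(\CC[\partial]\otimes H(P_0,d)\bigr)$.
\end{lemma}
\begin{proof}
Since $[d,p_{(-1)}]=(dp)_{(-1)}$ and $[d,\partial]=0$, the complex $E$
is the supersymmetric algebra of the complex $\CC[\partial]\otimes P_0$.
Over $\CC$, cohomology commutes with tensor powers and with
coinvariants of the symmetric groups.
\end{proof}

\section{Proof of the vanishing theorem}\label{sec:vanish}
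The first step needs no hypothesis on stabilizers.

\begin{lemma}[Duality]\label{lem:dual}
Let $a\in\cC$ be homogeneous in weight and parity, and suppose that
$a\notin D\cC$. Then $u_{(n)}a=\vac$ for some $n\in\mathbb Z$ and some
cocycle $u\in\cC$ that is homogeneous in parity.
\end{lemma}
\begin{proof}
Let $\Delta$ be the weight of $a$. On $F^\circ=S(P)$ consider the
two-point function
\[
\langle u,y\rangle=\eps\bigl(Y(u,1)y\bigr)=\sum_n\eps(u_{(n)}y).
\]
The sum is finite for reasons of weight. We claim that this pairing is
nondegenerate on the finite-dimensional space $F^\circ_{\le\Delta}$ of
vectors of weight at most $\Delta$.

The generators $\beta,\gamma,b,c,B,\partial C$ of $F^\circ$ come in
dual pairs: each generator $\phi$, of weight $h\in\{\frac12,1\}$, has a
partner $\phi^*$ of the same weight with
$\phi(z)\phi^*(w)\sim(z-w)^{-2h}$, and has regular OPE with the other
partners. Differentiating gives
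\[
\langle(-\partial)^k\phi,\partial^l\phi^*\rangle=(k+l+2h-1)!
=\int_0^\infty t^kt^l\,t^{2h-1}e^{-t}\,dt .
\]
Let $\ell_k$ be the orthonormal polynomial of degree $k$ for the
measure $t^{2h-1}e^{-t}dt$. Then the vectors $\ell_k(-\partial)\phi$
and $\ell_k(\partial)\phi^*$ form dual bases of $P$. For either basis,
the monomials whose factors satisfy $\sum(k+h)\le\Delta$ form a basis
of $F^\circ_{\le\Delta}$, by triangularity. By Wick's theorem, these
two monomial bases are dual up to nonzero scalars. This proves the
claim.

The pairing is $G$-invariant and $G$ is reductive, so it stays
nondegenerate on $\cC_{\le\Delta}$. It is also even. Hence there is
$u\in\cC_{\le\Delta}$, of the same parity as $a$, with
\[
\langle u,D\cC_{\le\Delta}\rangle=0,\qquad\langle u,a\rangle\ne0.
\]
Vectors of ghost degree $-1$ have positive weight, so $\eps D=0$.
As $D$ is a derivation,
$\langle Du,y\rangle=\pm\langle u,Dy\rangle=0$ for all
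$y\in\cC_{\le\Delta}$, and therefore $Du=0$. Replace $u$ by a weight
component that pairs nontrivially with $a$; it is still a cocycle.
For some $n$, the homogeneous vector $u_{(n)}a\in\cC$ has a nonzero
vacuum coefficient, so it is a nonzero multiple of $\vac$.
Rescaling $u$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $x\in W_0$ have finite stabilizer, so that the map
$\rho\colon\g\to W_0$, $\xi\mapsto\xi x$, is injective. The
substitution $\gamma^\lambda\mapsto\gamma^\lambda+\lambda(x)\vac$,
with all other generators fixed, defines an automorphism $\sigma$ of
$F$ that preserves ghost degree. It need not preserve $\cC$, so we work
in $F$. From $\sigma J^\xi=J^\xi-\beta^{\xi x}$ we get
\[
\widetilde D:=\sigma D\sigma^{-1}=D+d,\qquad
d=-\Bigl(\sum_m\no{\beta^{\xi_mx}C^{\xi^m}}\Bigr)_{(0)} .
\]
The derivation $d$ lowers weight by $\frac12$. It acts on the
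generators by
\[
dB^\xi=-\beta^{\rho(\xi)},\qquad
d\gamma^\lambda=-C^{\rho^*(\lambda)},\qquad
d\beta=db=dc=dC=0.
\]
Since $\rho$ is injective and $\rho^*$ is surjective, the complex of
generators has cohomology only in ghost degree zero. By
Lemma~\ref{lem:linear},
\begin{equation}\label{eq:d}
H^q(F,d)=0\qquad(q\ne0).
\end{equation}
Moreover $\eps\widetilde D=0$, because vectors of ghost degree $-1$
have weight at least $1$ and $\widetilde D$ lowers weight by at most
$\frac12$.

Let $r$ be a $\widetilde D$-cocycle of ghost degree $q\ne0$, and let
$r_k$ be its component of lowest weight $k$. The component of
$\widetilde Dr$ in weight $k-\frac12$ is $dr_k$, so $dr_k=0$. By
\eqref{eq:d} we have $r_k=dy$ with $y$ of weight $k+\frac12$ and ghost
degree $q-1$. Then $r-\widetilde Dy=(r-r_k)-Dy$ lies in weights at
least $k+\frac12$. Repeating this, we see that $r$ is
$\widetilde D$-cohomologous to a vector lying in weights above any
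given bound.

Now suppose that $H^q(\cC,D)\ne0$ for some $q\ne0$. Choose a
homogeneous cocycle $a$ with nonzero class, and take $u$ and $n$ as in
Lemma~\ref{lem:dual}. Both $\sigma u$ and $\sigma a$ are
$\widetilde D$-cocycles, and $(\sigma u)_{(n)}\sigma a=\vac$. By the
previous paragraph we can write $\sigma a=\widetilde Dy+r$ with $r$ in
weights greater than $n+1$. Then
\[
\vac=\pm\widetilde D\bigl((\sigma u)_{(n)}y\bigr)+(\sigma u)_{(n)}r .
\]
The functional $\eps$ kills the first term on the right. It kills the
second as well: all components of $\sigma u$ have nonnegative weight,
so $(\sigma u)_{(n)}r$ lies in positive weights. This contradicts
$\eps(\vac)=1$.
\end{proof}

\section{Proof of the cancellation theorem}\label{sec:cancel}
Primes refer to the pair $(W_0',W_1')$. Let $K$ be the
$\beta\gamma$--$bc$ system on the two copies of $W_2$, with currents
$J_K^\xi$ and conformal vector $L_K$. Then
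\[
F'=F\otimes K,\qquad\cC'=(F^\circ\otimes K)^G,\qquad
Q'=Q+\sum_mC^{\xi^m}\otimes J_K^{\xi_m},\qquad L'=L+L_K.
\]
Write $K=\CC\vac\oplus K_+$, where $K_+$ is the part of positive
weight.

The vector $j\in K$ is odd, $G$-invariant and of weight one, and $K$
has no odd vector of weight zero. Hence $j$ is primary and
$(J_K^\xi)_{(n)}j=0$ for all $n\ge0$. It follows that $\delta L_K=0$,
that $j\in\cC'$ is a $D'$-cocycle, and that
$[D',\delta]=(D'j)_{(0)}=0$. On the generators of $K$,
\[
\delta\gamma^{t^i}=c^{t^i},\qquad\delta b^{t_i}=\beta^{t_i},\qquad
\delta c^{t^i}=\delta\beta^{t_i}=0,
\]
and $\delta$ kills $F$. By Lemma~\ref{lem:linear}, $\delta^2=0$ and
$K_+$ is $\delta$-acyclic. Thus $\cC'$ is a double complex, graded by
$p$ and the ghost degree, and finite-dimensional in each weight.

Taking $G$-invariants is exact, so
\[
\cC'=\cC\oplus N,\qquad N=(F^\circ\otimes K_+)^G,
\]
with $N$ a $\delta$-acyclic subcomplex. For $a\in\cC$ we have
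\[
D'a-Da=\sum_m\sum_{k\ge0}
C^{\xi^m}_{(k)}a\otimes(J_K^{\xi_m})_{(-k-1)}\vac\in N.
\]
The inclusion $\cC\subset\cC'$ therefore induces an isomorphism of
differential vertex superalgebras
\begin{equation}\label{eq:rows}
(\cC,D)\cong\bigl(H(\cC',\delta),D'\bigr),
\end{equation}
and the right side is concentrated in degree $p=0$. Since $L_K\in N$,
this isomorphism sends $L$ to the class of $L'$.

The next lemma is the usual double complex argument, arranged so that
products are visibly preserved.

\begin{lemma}\label{lem:trunc}
Let $d_1,d_2$ be $D',\delta$ in either order, and call the degree
raised by $d_1$ the first degree. If $H(\cC',d_1)$ is concentrated in
first degree zero, there is a canonical isomorphism of graded vertex
superalgebras
\[
H^\bullet(\cC',D'+\delta)\cong H^\bullet\bigl(H(\cC',d_1),d_2\bigr)
\]
that matches the classes of $L'$.
\end{lemma}
\begin{proof}
Let $Z\subset\cC'$ be spanned by the vectors of negative first degree
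and the $d_1$-cocycles of first degree zero. It is a vertex subalgebra,
stable under $d_1$ and $d_2$, and it contains $L'$. The inclusion and
the projection
\[
\cC'\longleftarrow Z\longrightarrow H^0(\cC',d_1)
\]
are homomorphisms of vertex superalgebras that commute with both
differentials. The cokernel of the inclusion and the kernel of the
projection are $d_1$-acyclic by hypothesis. Being finite-dimensional in
each weight, they are also acyclic for $d_1+d_2$. Hence both maps are
isomorphisms on total cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
If $x\in W_0$ has finite stabilizer, so does $(x,0)\in W_0'$. By
Theorem~\ref{thm:vanish}, Lemma~\ref{lem:trunc} applies with $d_1=D'$.
By \eqref{eq:rows}, it also applies with $d_1=\delta$. We obtain
\begin{equation}\label{eq:main}
H^p_\delta\bigl(\V_G(W_0',W_1')\bigr)\cong H^p(\cC',D'+\delta)
\cong H^p(\cC,D).
\end{equation}
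By Theorem~\ref{thm:vanish} again, the right side vanishes for
$p\ne0$, and for $p=0$ it is $\V_G(W_0,W_1)$. The isomorphism
\eqref{eq:main} preserves all products and sends the class of $L'$ to
that of $L$.

An automorphism of the data acts on $F$ and $K$ through its action on
the generators, using $d\theta$ for the ghosts. It preserves the
gradings and the relative complexes, and it fixes $Q$, $Q'$ and $j$.
The inclusions and projections that make up \eqref{eq:main} do not
involve $x$, and they commute with this action. So \eqref{eq:main} is
equivariant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbifold}]
Taking $\Gamma$-invariants is exact, so the isomorphism follows from
equivariance. Passing to the cohomology of the odd operator $\delta$
does not change the superdimension of a weight space. The central
charges agree because the conformal vectors correspond.
\end{proof}

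\begin{remark}
The proof of \eqref{eq:main} uses only a point of $W_0'$ with finite
stabilizer. Given such a point, the vanishing of $H^p_\delta$ for
$p\ne0$ is thus equivalent to the vanishing of $H^q(\cC,D)$ for
$q\ne0$, so some hypothesis on $W_0$ is needed. For example, take
$G=SL_2$, $W_0=W_2=\g$ and $W_1=0$. A generic pair of elements of $\g$
has finite stabilizer. In weight $\frac32$, the complex $\cC$ vanishes
in ghost degrees $0$ and $2$, while in ghost degree $1$ it contains the
invariant pairing of $\gamma$ with $\partial C$. Hence
$H^1_\delta(\V_G(W_0',W_1'))\ne0$.
\end{remark}

\end{document}
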